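# Stability and Slow Relaxation in the Schrödinger–Newton System with Self-Field Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle coupled to self-sourced scalar gravity. Simulations by Franklin, Guo, Cole Newton and Schlosshauer found spherical oscillation without collapse to the ground state, and those authors suggested that the ground state is unstable. We prove that it is orbitally stable at every mass. We then prove that relaxation toward it can be extremely slow. For every $K$ and all sufficiently large masses, an open set of spherical states at distance of order $\epsilon$ from the ground state oscillates undamped for a time $\epsilon^{-K}$. No spectral or nonresonance hypothesis is assumed. We also show that the Planck-width Gaussian of those simulations keeps a bound part forever at all masses from $1.76$ Planck masses upward.

## I. Introduction

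In the Schrödinger–Newton system (SN) [1], the probability density of a particle sources the Newtonian potential in which it moves. Franklin, Guo, McNutt and Morgan [2] replaced Poisson's equation by Einstein's self-coupled static field equation [3], obtaining

$$
i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2m}\nabla^2\Psi+m\Phi\Psi,\qquad
\nabla^2\sqrt\Phi=\frac{2\pi Gm}{c^2}|\Psi|^2\sqrt\Phi,\qquad \Phi(\infty)=c^2. \tag{1}
$$

Franklin, Guo, Cole Newton and Schlosshauer [4] evolved spherical Gaussians numerically under (1). They estimated that contraction begins near $3.3$ Planck masses. They saw none of the relaxation to the ground state that occurs in SN, and asked for an analytic proof that the ground state is unstable. We know of no previous rigorous results on the dynamics of (1).

Our goal is to settle the stability question and to prove a no-collapse statement. The ground state turns out to be stable. At large mass it sits in a deep cavity, whose vibration frequencies lie far below the threshold for radiation. We compute these frequencies and prove that almost all of them avoid resonances to any prescribed order. This gives lifetimes of arbitrarily high order in the amplitude.

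Several ingredients have precedents.

- The stationary equations are those of the Friedberg–Lee–Sirlin model with zero scalar potential, for which Levin and Rubakov [5] described the cavity heuristically. Soft vibrations of large Q-balls appear in [6].
- The cavity wall is a phase-separation layer of the kind studied, with its linearization, in [7].
- The principle that a mode radiates only when a harmonic reaches the continuum comes from the theory of radiation damping [8]. That theory works with finitely many modes under spectral hypotheses, whereas here we verify the spectral conditions we need.

We first treat the critical mass (Theorem 1) and stability (Theorem 2). We then find the large-mass spectrum and use it to prove the main result, Theorem 6.

## II. Dimensionless Form, Units

As in [4], let $m_0=\sqrt{\hbar c/G}$, $\bar m=m/m_0$, $r_0=\hbar/(\sqrt2\,m_0c)$ and $t_0=\hbar/(m_0c^2)$. Set

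$$\Lambda=(2\sqrt2\,\pi\bar m^2)^{2/3},\qquad \Phi=c^2u^2 .$$

Measuring length in units of $\sqrt\Lambda\,r_0/\bar m$ and time in units of $\Lambda t_0/\bar m$, we get

$$
i\psi_t=-\Delta\psi+\Lambda u^2\psi,\qquad \Delta u=\Lambda\rho u,\qquad \rho=|\psi|^2,\quad u(\infty)=1,\quad \|\psi\|=1. \tag{2}
$$

Unlabelled norms are in $L^2(\mathbb R^3)$. From now on $c$ and $C$ denote positive constants, except in physical units.

The kernel of $G_\rho=(-\Delta+\Lambda\rho)^{-1}$ lies between $0$ and $G_0=1/(4\pi|x-y|)$. The field $u=1-\Lambda G_\rho\rho$ satisfies $0<u\le1$ and is the minimizer in

$$
\mathcal C(\rho)=\min_{1-u\in\dot H^1}\int\big(|\nabla u|^2+\Lambda\rho u^2\big)=\Lambda\int\rho u. \tag{3}
$$

The energy is $E=\|\nabla\psi\|^2+\mathcal C(\rho)$. In units of $mc^2$, rest energy included, it is $\mathcal E=E/\Lambda$.

The fields of two densities obey

$$u_1-u_0=-\Lambda G_{\rho_0}[(\rho_1-\rho_0)u_1], \tag{4}$$

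and Hardy's inequality gives

$$
\|G_0(ab)\|_\infty\le C\|a\|\|\nabla b\|,\quad
\|\nabla G_0(ab)\|_\infty\le C\|\nabla a\|\|\nabla b\|,\quad
\|b\,G_0h\|\le C\|\nabla b\|\|h\|_{1}. \tag{5}
$$

With $\rho$ acting by multiplication, $u=(1+\Lambda G_0\rho)^{-1}1$, and this inverse equals $1-\Lambda G_\rho\rho$, which is bounded on $L^\infty$. Hence $\psi\mapsto u$ is real analytic from $H^1$ to $W^{1,\infty}$, and Lipschitz on bounded sets.

The contraction principle therefore solves (2) locally in $H^1$. Since $\Lambda u^2\psi$ is half the gradient of $\mathcal C(|\psi|^2)$, the norm and energy are conserved. Since $\mathcal C\ge0$, every solution is global and bounded in $H^1$.

Finally, let $\mu_k=\int\rho\,(\Lambda G_0\rho)^k$. For normalized $\psi$,

$$
\frac1{1+\mu_1}\le\frac{\mathcal C}{\Lambda}\le1-\frac{\mu_1^2}{\mu_1+\mu_2}. \tag{6}
$$

The lower bound is Jensen's inequality for $\mathcal C/\Lambda=\langle\sqrt\rho,(1+\Lambda\sqrt\rho\,G_0\sqrt\rho)^{-1}\sqrt\rho\rangle$. The upper bound follows by inserting $u=1-\lambda\Lambda G_0\rho$ in (3) and optimizing over $\lambda$.

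## III. Critical Mass

The estimate in [4] balances accelerations at the initial time. Energy conservation gives a criterion that holds at all times.

**Theorem 1.** *Every spherical solution satisfies, for all $t$ and all $r>E/4\pi$,*

$$
\int_{|x|>r}|\psi(t)|^2\le\frac{\mathcal E}{1-E/(4\pi r)}. \tag{7}
$$

*Thus at most a fraction $\mathcal E$ of the probability can escape. The Gaussian $\Psi\propto e^{-r^2/2a^2}$ with $a=Ar_0$ has $\mathcal E<1$ whenever*

$$A\bar m^3>\frac{3\sqrt\pi}{2}+\frac{\pi\bar m}{2A}. \tag{8}$$

*For $A=1$, we have $\mathcal E<1$ if $\bar m\ge1.76$ and $\mathcal E>1$ if $\bar m\le1.74$. As $\bar m\to\infty$, $\mathcal E=O(\sqrt{\log\bar m}/\bar m)$.*

*Proof.* Newton's shell theorem gives $1-u=\Lambda G_0(\rho u)\le E/(4\pi r)$. Inserting this in $\Lambda\int\rho u\le E$ proves (7).

In our units the Gaussian has width $\alpha=A\bar m/\sqrt\Lambda$, and $\Lambda G_0\rho=\Lambda\,\mathrm{erf}(r/\alpha)/(4\pi r)$. Direct integration gives

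$$
\frac{\|\nabla\psi\|^2}{\Lambda}=\frac3{2A^2\bar m^2},\qquad \mu_1=\frac{\bar m}{\sqrt\pi A},\qquad \mu_2=\frac{\bar m^2}{3A^2}.
$$

The upper bound in (6) now yields (8). For $A=1$, the lower bound gives $\mathcal E>1$ when $\bar m^3<\frac32(\sqrt\pi+\bar m)$. The two stated masses satisfy the respective inequalities.

For large mass, the trial field $u=(1-y\alpha/r)_+$ gives $\mathcal C/\Lambda\le\sqrt2\,y/\bar m+O(ye^{-y^2})$. Take $y=\sqrt{\log\bar m}$. ∎

Binding therefore begins well below the contraction mass $3.3$. At $\bar m=2$, which is classed as spreading in [4], we find $\mathcal E<0.858$. At least $14\%$ of the probability stays within a fixed radius forever.

## IV. Stability of the Ground State

A ground state is a minimizer of $E$ subject to $\|\psi\|=1$. Let $E_0$ be the infimum. Wide Gaussians satisfy (8), so $E_0<\Lambda$.

**Theorem 2.** *At every mass, ground states exist. Up to phase and translation there are finitely many, each positive, spherical and strictly decreasing. Each is orbitally stable: a solution starting sufficiently close to it in $H^1$, spherical or not, stays for all time within any prescribed $H^1$ distance of its phase rotations and translates.*

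*Proof.* **Compactness.** We use the method of Cazenave and Lions [9]. Along a minimizing sequence $\psi_k$, (6) keeps $\mu_1$, and hence $\|\psi_k\|_{12/5}$, away from zero. By Lions' lemma, after translations and passage to a subsequence, $\psi_k\rightharpoonup\psi\ne0$ in $H^1$.

Write $\psi_k=\psi+h_k$ and $1-u_k=\phi+\phi_k$, where $h_k\rightharpoonup0$ in $H^1$ and $\phi_k\rightharpoonup0$ in $\dot H^1$. Local compactness gives $\phi h_k\to0$ and $\phi_k\psi\to0$ in $L^2$. So

$$u_k\psi_k=(1-\phi)\psi+(1-\phi_k)h_k+o(1),$$

and the second term tends weakly to zero. Expanding the squares in (3) gives $E(\psi_k)\ge E(\psi)+E(h_k)+o(1)$.

Let $N=\|\psi\|^2$. Using the field $u$ of $\psi$ as a trial field for $\psi/\sqrt N$ gives

$$E(\psi)\ge NE_0+(1-N)\|\nabla u\|^2 .$$

Similarly $E(h_k)\ge\|h_k\|^2E_0$. Together these give $E_0\ge E_0+(1-N)\|\nabla u\|^2$. Hence $N=1$ and $h_k\to0$ in $H^1$. Minimizers thus exist, and the conservation laws imply that the set of all minimizers is stable [9].

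**Shape.** Write $u=1-\phi$, so that $\rho u^2=\rho-\rho(2\phi-\phi^2)$. Symmetric decreasing rearrangement of $|\psi|$ and $\phi$ does not raise the energy. It produces a minimizer $Q>0$ with field $U$ satisfying

$$\Delta Q=(\Lambda U^2-\omega)Q,\qquad \Delta U=\Lambda Q^2U. \tag{9}$$

Here $\omega=E_0-\|\nabla U\|^2$ lies in $(0,\Lambda)$, so $Q$ decays exponentially. Clearly $U'>0$. The function $r^2Q'$ first decreases and then increases to zero, so $Q'<0$ for $r>0$.

The Brothers–Ziemer theorem [10] says that equality in the gradient rearrangement inequality forces a function to be a translate of its rearrangement, provided the latter has a null critical set. So $|\psi|$ is a translate of $Q$. The phase of $\psi$ is constant, because $\psi$ is the lowest eigenfunction of its own potential.

**Finiteness.** The set $\mathcal M$ of these profiles $Q$ is compact. The system (9) is invariant under

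$$(Q,U,\omega)\mapsto(sQ(sr),\,sU(sr),\,s^2\omega).$$

We first show that $Q(0)/\sqrt\omega$ is injective on $\mathcal M$, by a Wronskian comparison of the kind used for SN [11]. Scale two profiles to $\omega=1$. Suppose $Q_1(0)=Q_2(0)$ and $U_1(0)>U_2(0)$. We have

$$
\begin{aligned}
r^2(Q_1'Q_2-Q_1Q_2')&=\Lambda\int_0^r(U_1^2-U_2^2)Q_1Q_2\,s^2ds,\\
r^2(U_1'U_2-U_1U_2')&=\Lambda\int_0^r(Q_1^2-Q_2^2)U_1U_2\,s^2ds .
\end{aligned}
$$

Both $Q_1/Q_2$ and $U_1/U_2$ then increase for all $r$. The first Wronskian cannot tend to zero, a contradiction. So the scaled solutions coincide, and their common field at infinity determines the original $\omega$.

The linearized operators for real and imaginary perturbations are $L_+$ and $L_-$, where

$$
L_-=-\Delta+\Lambda U^2-\omega,\qquad L_+f=L_-f+2\Lambda QUv,\qquad v=-2\Lambda G_{Q^2}(QUf). \tag{10}
$$

Suppose $f\perp Q$ is radial and $L_+f=\sigma Q$. Subtract $\sigma/2\omega$ times the scaling mode $(Q+rQ',U+rU')$ from $(f,v)$, and call the result $(Qa,Ub)$. Then

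$$(r^2Q^2a')'=2\Lambda r^2Q^2U^2b,\qquad (r^2U^2b')'=2\Lambda r^2Q^2U^2a,$$

and integrating the first equation gives $\int Q^2U^2b=0$. If $a(0)=0$ and $b(0)\neq0$, then $b$ never changes sign, which is impossible. Thus $a(0)=0$ forces $a=b=0$. Since $b(\infty)=-\sigma/2\omega$, it also forces $f=0$. The constrained radial Hessian therefore has a kernel of dimension at most one.

This Hessian is Fredholm, since $L_+$ is a relatively compact perturbation of $-\Delta+\Lambda-\omega$. By analytic Lyapunov–Schmidt reduction, $Q$ is either isolated or the nearby critical points form an arc, along which $E=E_0$. So the nonisolated points of $\mathcal M$ form a compact one-dimensional manifold without boundary. The continuous injective function $Q(0)/\sqrt\omega$ could have no maximum there, so this manifold is empty.

Hence $\mathcal M$ is finite. Its finitely many symmetry orbits are a positive distance apart, so each is stable. ∎

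## V. Spectrum at Large Mass

In this section functions are radial, $Q$ is any ground state, and $\Lambda\to\infty$.

### A. The cavity

**Lemma 3.** *Let $R=(\pi/2)^{1/3}$. Then $\omega\to\omega_\infty=\pi^2/R^2$, and*

$$
Q\to Q_\infty=\frac{\sin(\pi r/R)}{\sqrt{2\pi R}\;r}\,\mathbf 1_{r<R}\ \text{ in }H^1,\qquad U\to U_\infty=\Big(1-\frac Rr\Big)_+\ \text{ in }1+\dot H^1. \tag{11}
$$

*The convergence is $C^2$ on compact sets avoiding $r=R$. For fixed $d>0$, we have $U=O(e^{-c\sqrt\Lambda})$ on $r\le R-d$ and $Q=O(e^{-c\sqrt\Lambda(r-R)})$ on $r\ge R+d$.*

*Proof.* The trial pair (11) gives $E_0\le\pi^2/R^2+4\pi R$. By (7), no probability is lost at infinity. Any weak limit satisfies $Q_*U_*=0$, with $U_*$ nondecreasing. So $U_*$ vanishes exactly on a ball of some radius $R_*$, which supports $Q_*$.

The limiting gradient energy is at least $\pi^2/R_*^2+4\pi R_*$, which is minimal only at $R_*=R$. Equality must hold throughout. This proves (11) and $\Lambda\int Q^2U^2\to0$, and hence $\omega\to\omega_\infty$.

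The inequality $-\Delta Q\le\omega Q$ bounds $Q$ uniformly. We have $\Delta U\ge c\Lambda U$ for $r\le R-d/2$, and $\Delta Q\ge c\Lambda Q$ for $r\ge R+d/2$. The maximum principle gives the exponential bounds, and (9) then gives $C^2$ convergence. ∎

In physical units the ground-state eigenvalue is asymptotic to $(\pi^2/2\bar m)^{1/3}m_0c^2$. This replaces the Bohr-model estimate, of order $\bar m^{-3}$, in [2].

There is also a consequence for the $A=1$ Gaussian. Measure lengths in $r_0$ and let $T$ be time in units of $t_0$. The continuity equation gives

$$\Big|\frac{d}{dT}\int\chi\rho\Big|\le2\sqrt{\mathcal E}\,\mathrm{Lip}(\chi).$$

The cavity radius is $O(\bar m^{-1/3})$ in these units. Taking $\chi$ to be a cutoff to a fixed small ball and using Theorem 1, we find that the overlap $|\langle Q,\psi\rangle|$ tends to zero uniformly for

$$|T|=o\big(\bar m^{1/2}(\log\bar m)^{-1/4}\big).$$

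### B. Vibration frequencies

Compress $L_\pm$ to $Q^\perp$. The linearized flow is $\dot f=L_-g$, $\dot g=-L_+f$. When $L_\pm$ are positive, its frequencies form the spectrum of the positive operator $D$ defined by

$$D^{-2}=L_-^{-1/2}L_+^{-1}L_-^{-1/2}.$$

**Proposition 4.** *For large $\Lambda$, $L_\pm\ge c>0$ on $Q^\perp$. On bounded intervals the spectrum of $D/\omega_\infty$ converges, with multiplicity, to a set of simple eigenvalues. These are the positive roots $\nu$ of*

$$
\kappa\cot\pi\kappa+\lambda\coth\pi\lambda=0,\qquad \kappa^2=\nu+1,\quad \lambda^2=\nu-1. \tag{12}
$$

*Proof.* Let $\ell_\pm$ be the quadratic forms of $L_\pm$ before compression. For $f$ supported in $r\le R$, put $F=rf$ and

$$\ell_\pm^\infty(f)=4\pi\int_0^R(F'^2-\omega_\infty F^2)\,dr,\qquad F(0)=0. \tag{13}$$

We impose $F(R)=0$ for $\ell_-^\infty$, and leave $F(R)$ free for $\ell_+^\infty$. We will prove two facts.

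(a) If $\|f_\Lambda\|$ and $\ell_\pm(f_\Lambda)$ are bounded above, a subsequence converges in $L^2$ to some $f$ with $\ell^\infty_\pm(f)\le\liminf\ell_\pm(f_\Lambda)$.

(b) Each $f$ in the limiting form domain is an $L^2$ limit of functions with $\limsup\ell_\pm(f_\Lambda)\le\ell_\pm^\infty(f)$.

For $\ell_-$, both follow directly from Lemma 3 and Rellich's theorem. For the other form, $\ell_+(f)=\min_v\mathcal B(f,v)$, where

$$\mathcal B=\int|\nabla f|^2+(\Lambda U^2-\omega)f^2+4\Lambda QUfv+|\nabla v|^2+\Lambda Q^2v^2 .$$

The difficulty is the coupling term at the wall.

**Estimates at the wall.** Put $p=-Q'>0$ and $q=U'>0$, and write $f=p\xi_1$, $v=-q\xi_2$. Differentiating (9) shows that the integrand of $\mathcal B$ equals

$$
p^2\xi_1'^2+q^2\xi_2'^2+2\Lambda QUpq(\xi_1-\xi_2)^2-\frac{2(f^2+v^2)}{r^2}
+\frac{[r^2(pp'\xi_1^2+qq'\xi_2^2)]'}{r^2}. \tag{14}
$$

Let $P$ be the integral of the first three terms, which are nonnegative.

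Let $I_d=[R-d,R+d]$ with $d$ small. For $\Lambda\ge\Lambda(d)$, the following hold on $I_d$ with constants independent of $d$:

$$
Q,U\le Cd,\qquad c\le p^2+q^2\le C,\qquad p\le C\sqrt\Lambda\,Q,\qquad q\le Cd\sqrt\Lambda\,U. \tag{15}
$$

We check these in order.

1. The first bound follows from (11) and monotonicity. It also holds on $I_{2d}$.
2. Integrating (9) bounds $r^2p$ and $r^2q$ above. The lower bound follows from (11) and the identity
$$p^2+q^2+\omega Q^2-\Lambda Q^2U^2=\int_r^\infty\frac4s(p^2+q^2)\,ds,$$
which is verified by differentiation.
3. The ratio $x=p/Q$ obeys $x'\ge x^2-2x/r-\Lambda$. It would blow up at finite radius if it ever exceeded $\sqrt\Lambda+2/r$.
4. The ratio $y=q/U$ obeys $y'\le Cd^2\Lambda-y^2$ on $I_{2d}$. So $y\le Cd\sqrt\Lambda+1/d$ on $I_d$.

Set $\theta=p^2/(p^2+q^2)$ and $\tau=\theta\xi_1+(1-\theta)\xi_2$. From (9),

$$\theta'=\frac{2pq\,[\omega Qq-\Lambda QU(Uq+Qp)]}{(p^2+q^2)^2}.$$

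Since $\theta'\le C$ and $0\le\theta\le1$, we have $\int_{I_d}|\theta'|\le C$. By (15), $|\theta'|\le Cd\,\Lambda QUpq$.

Apply Cauchy–Schwarz to $\tau'=\theta\xi_1'+(1-\theta)\xi_2'+\theta'(\xi_1-\xi_2)$, and use $pq\le Cd\Lambda QU$. This gives

$$
\operatorname*{osc}_{I_d}\tau\le C\sqrt{dP},\qquad
\int_{I_d}\big[(f-p\tau)^2+(v+q\tau)^2\big]=\int_{I_d}\frac{p^2q^2(\xi_1-\xi_2)^2}{p^2+q^2}\le CdP. \tag{16}
$$

**Proof of (a).** Take the minimizing $v$, fix a small $d_0$, and suppose first that $v$ is bounded in $L^2(I_{2d_0})$. For $d\le d_0$, choose smooth cutoffs with $\chi_0^2+\chi_1^2=1$, where $\chi_1=1$ on $I_d$ and $\chi_1$ is supported in $I_{2d}$. Then

$$\mathcal B(f,v)=\sum_{i}\mathcal B(\chi_if,\chi_iv)-\int\sum_i|\nabla\chi_i|^2(f^2+v^2).$$

The $\chi_1$ term is bounded below by (14). In the $\chi_0$ term, Lemma 3 bounds the coupling by $o(1)\|f\|\|\nabla(\chi_0v)\|$. All the nonnegative terms are therefore bounded.

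Since $d$ is arbitrary, a subsequence converges weakly in $H^1_{\rm loc}$ away from the wall. The functions $f$ tend to zero outside the cavity, and the functions $v$ tend to zero inside it.

Now use the cutoffs for $d_0$. The bound on $P$ shows that the limiting $\xi_1$ is $H^1$ up to $R$ from the left, and the limiting $\xi_2$ is $H^1$ up to $R$ from the right. The values $\tau(R-d)$ and $\tau(R+d)$ converge to $\xi_1(R-d)$ and $\xi_2(R+d)$. Hence (16) gives $\xi_1(R^-)=\xi_2(R^+)$.

It also bounds $\tau$, so that $\int_{I_d}(f^2+v^2)\le Cd$. Thus $f$ converges in $L^2$, and $v$ converges in $L^2(I_{2d_0})$.

From (11),

$$p_\infty(R^-)=q_\infty(R^+)=1/R,\qquad p_\infty'(R^-)=q_\infty'(R^+)=-2/R^2 .$$

So $v(R^+)=-f(R^-)$. When we integrate the limiting version of (14) on the two sides, the boundary terms at $R$ cancel. Lower semicontinuity now gives

$$\liminf\mathcal B\ge\int_{r<R}(|\nabla f|^2-\omega_\infty f^2)+\int_{r>R}|\nabla v|^2 .$$

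The last integral is at least $4\pi Rf(R)^2$, with equality for $v=-f(R)R/r$. With that value, the right side is (13).

If $v$ were unbounded in $L^2(I_{2d_0})$, we could divide the sequence by that norm. The same argument would give a limit with $f=0$, $v\neq0$ and $\int_{r>R}|\nabla v|^2\le0$, which is impossible. This proves (a).

**Proof of (b).** By density, take $f$ smooth on the closed ball, and put $v=-f(R)R/r$ outside. Near the wall, $(f,v)=\tau(p_\infty,-q_\infty)$ for a Lipschitz function $\tau$. Replace this pair by $\tau(p,-q)$ on $I_d$, interpolating with a fixed cutoff.

On $I_d$ the coupling term in (14) vanishes, and the other terms converge by dominated convergence. Elsewhere Lemma 3 applies. This proves (b).

**The limit problem.** Rescale to $R=\pi$ and $\omega_\infty=1$. The form $\ell_-^\infty$ is positive definite on the complement of $\sin r$.

The form $\ell_+^\infty$ has eigenvalues $(j-\frac12)^2-1$, exactly one of which is negative. The function $F=\frac12(r\cos r-\sin r)$ satisfies

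$$-F''-F=\sin r,\qquad F'(\pi)=0,\qquad \int_0^\pi F\sin r\,dr=-\frac{3\pi}8<0 .$$

So $F$ is a negative direction, and its form-orthogonal complement is the complement of $\sin r$. There $\ell_+^\infty$ is positive definite. By (a), $L_\pm\ge c$ on $Q^\perp$ for large $\Lambda$.

In (b) we can arrange $f_\Lambda\perp Q$ when $f\perp Q_\infty$, by subtracting an $o(1)$ multiple of a second approximating sequence. If $h_\Lambda\rightharpoonup h$, then (a) and (b) show that the minimizers of $\ell_\pm(f)-2\langle h_\Lambda,f\rangle$ on $Q^\perp$ converge strongly to the limiting minimizer.

Hence $L_\pm^{-1}$, extended by zero, converge in operator norm to compact limits. So does $D^{-2}$, which gives convergence of the spectrum.

In the limiting eigenvalue problem, absorb the Lagrange multiplier by adding a multiple of $Q_\infty$ to $g$. With $H=rg$, we obtain

$$-H''-H=\nu F,\qquad -F''-F=\nu H,\qquad H(\pi)=F'(\pi)=0,$$

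and $F(0)=H(0)=0$. Then $F+H\propto\sin\kappa r$ and $F-H\propto\lambda^{-1}\sinh\lambda r$. The conditions at $\pi$ give (12) and fix the ratio of the two amplitudes. ∎

### C. Absence of resonances

For large $\nu$, equation (12) reads

$$\kappa+\frac1\pi\arctan\Big(\frac\kappa\lambda\tanh\pi\lambda\Big)=j\in\mathbb Z,$$

and has exactly one root for each large $j$. Using $\arctan(\kappa/\lambda)=\frac\pi4+\frac12\arcsin(1/\nu)$, we find

$$
\nu_j=x_j^2-1-\delta_j,\qquad x_j=j-\tfrac14,\qquad \delta_j=\frac1{\pi x_j}+O(x_j^{-3}). \tag{17}
$$

**Lemma 5.** *Fix $M$, and let $\Sigma_n$ be the set of positive roots of (12) other than $\nu_n$. For all $n$ outside a set of density zero,*

$$k\nu_n\notin\Sigma_n\cup(\Sigma_n+\Sigma_n),\qquad 1\le k\le M+1. \tag{18}$$

*Proof.* Note that $16x_j^2$ is an integer. Choose $j_0$ so that $0<\delta_j<1/(16(M+3))$ for $j\ge j_0$. Fix $k$ and let $n$ be large.

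First suppose $k\nu_n=\nu_j+\nu_*$, where $\nu_*$ is zero or one of the finitely many roots below $\nu_{j_0}$. Then $x_j/x_n\to\sqrt k$ and $\nu_*+k\delta_n-\delta_j\in\frac1{16}\mathbb Z$.

If this happens infinitely often, then eventually $k\delta_n=\delta_j$. By (17), $k=k^{-1/2}$, so $k=1$. But for $j\ne n$ the gaps $|\nu_n-\nu_j|$ diverge, so this case occurs only finitely often.

Otherwise $k\nu_n=\nu_i+\nu_j$ with $i,j\ge j_0$. By the choice of $j_0$, this splits into two equations:

$$x_i^2+x_j^2=kx_n^2-k+2,\qquad \delta_i+\delta_j=k\delta_n. \tag{19}$$

The ratios $X=x_i/x_n$ and $Y=x_j/x_n$ are therefore bounded above and away from zero, and

$$X^2+Y^2=k+O(n^{-2}),\qquad X^{-1}+Y^{-1}=k+O(n^{-2}).$$

*Case $k=2$.* Write $X^2=1-h$ and $Y^2=1+h$. Since $X^{-1}+Y^{-1}-2\ge\frac34h^2$, we get $h=O(1/n)$. The integers $s=i-n$ and $s'=j-n$ are then bounded. By (19), $2x_n(s+s')+s^2+s'^2=0$. For large $n$ this forces $i=j=n$, which is excluded.

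*Case $k\ne2$.* The curves $X^2+Y^2=k$ and $X^{-1}+Y^{-1}=k$ meet in finitely many positive points $(a,b)$. Tangency would require $a=b$ and hence $k^3=8$, so all intersections are transverse. For one of them,

$$x_i=ax_n+O(1/n),\qquad x_j=bx_n+O(1/n).$$

If $a$ or $b$ is irrational, Weyl's equidistribution theorem confines $n$ to a set of density zero. If both are rational, the errors vanish for large $n$. Then $x_i^2+x_j^2=kx_n^2$, contradicting (19). ∎

## VI. Long-Time Dynamics

We can now prove the main result.

**Theorem 6.** *Fix an integer $K\ge1$. For every $n$ outside a set of density zero, the following holds at all sufficiently large masses. Let $Q$ be a ground state, and let $\Omega$ be its frequency near $\omega_\infty\nu_n$.*

*There are nonzero real radial functions $f,g\perp Q$ and, for all small $\epsilon>0$, a frequency $\Omega_\epsilon=\Omega+O(\epsilon)$ and a normalized radial state $\psi_\epsilon=Q+\epsilon f+O(\epsilon^2)$ in $H^1$, with this property. Every spherical solution with $\|\psi(0)-\psi_\epsilon\|_{H^1}\le\epsilon^{3K+2}$ satisfies*

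$$
\big\|e^{i\gamma(t)}\psi(t)-Q-\epsilon\,(f\cos\Omega_\epsilon t-ig\sin\Omega_\epsilon t)\big\|\le C\epsilon^2
\qquad\text{for }|t|\le\epsilon^{-K}, \tag{20}
$$

*for a suitable phase $\gamma(t)$. The constant $C$ and the allowed range of $\epsilon$ depend on $K$, $n$ and the mass.*

Throughout this time the density is $Q^2+2\epsilon Qf\cos\Omega_\epsilon t+O(\epsilon^2)$ in $L^1$, and the overlap obeys $1-|\langle Q,\psi\rangle|^2\ge c\epsilon^2$.

*Proof.* Put $M=4K+1$ and choose $n$ as in Lemma 5. By Proposition 4, at large mass $\Omega$ is a simple isolated eigenvalue of $D$, with a real unit eigenvector $e$. The rest $\Sigma$ of the spectrum satisfies

$$k\Omega\notin\Sigma\cup(\Sigma+\Sigma),\qquad 1\le k\le M+1, \tag{21}$$

because only finitely many limiting eigenvalues enter these conditions. Fix such a mass.

**Step 1: coordinates.** Let $\mathcal X$ be the space of complex radial $L^2$ functions orthogonal to $Q$, and let $\Pi$ project onto it. Write

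$$\psi=e^{-i\gamma}(sQ+w),\qquad w\in\mathcal X,\qquad s=\sqrt{1-\|w\|^2}.$$

While $\|w\|<1/2$, equation (2) gives

$$i\dot w=L_-w+\Pi\mathcal R-s^{-1}\operatorname{Re}\langle Q,\mathcal R\rangle\,w,\qquad \mathcal R=\Lambda(u^2-U^2)(sQ+w).$$

The right side is half the gradient of $E(sQ+w)$ for the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$.

The forms of $L_+$ and $L_-$ are equivalent, so $cL_-^{-2}\le D^{-2}\le CL_-^{-2}$. Operator monotonicity of the square root shows that $D$ and $L_-$ have equivalent forms. Hence $V=D^{1/2}L_-^{-1/2}$ is bounded and invertible on $L^2$.

The map $z=V\operatorname{Re}w+i(V^T)^{-1}\operatorname{Im}w$ is symplectic and turns the quadratic energy into $\langle z,Dz\rangle$. It is thus an isomorphism of both $\mathcal X$ and $\mathcal X\cap H^1$. In this variable,

$$i\dot z=Dz+\mathcal N(z). \tag{22}$$

The nonlinearity $\mathcal N$ is a gradient, is real analytic from $\mathcal X\cap H^1$ to $\mathcal X$, vanishes to second order, and commutes with complex conjugation.

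By (5), $\mathcal N'(z)$ extends to a bounded symmetric real-linear operator on $\mathcal X$, depending analytically on $z\in H^1$. Moreover, when $z$ and $z+\eta$ are small in $L^2$ and bounded in $H^1$,

$$\|\mathcal N(z+\eta)-\mathcal N(z)-\mathcal N'(z)\eta\|\le C\|\eta\|^2. \tag{23}$$

To check (23), let $u_0$ and $u_1$ be the fields of $\psi$ and $\psi+h$. By (4) and (5), $\|u_1-u_0\|_\infty\le C\|h\|$. The part of $u_1-u_0$ beyond first order in $h$ is

$$-\Lambda G_{\rho_0}\big[|h|^2u_1+2\operatorname{Re}(\bar\psi h)(u_1-u_0)\big].$$

Its product with $\psi$ is $O(\|h\|^2)$ in $L^2$, by the third and first bounds in (5). This proves the estimate for $u^2\psi$. The changes of variable above are smooth in $L^2$, so they preserve it.

**Step 2: an approximate periodic orbit.** We construct a Lindstedt series

$$Z=\sum_{l=1}^M\epsilon^lZ_l(\vartheta),\qquad Z_1=e^{-i\vartheta}e,\qquad \Omega_\epsilon=\Omega+\sum_{l=1}^{M-1}\epsilon^l\Omega_l .$$

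Each $Z_l$ will be a combination of the harmonics $e^{-ik\vartheta}$, $|k|\le l$, with real coefficients in the domain of $D$.

At order $l$, equation (22) asks that $(i\Omega\partial_\vartheta-D)Z_l+\Omega_{l-1}Z_1$ equal a known trigonometric polynomial of degree at most $l$. Its coefficients are real, because $\mathcal N$ commutes with conjugation.

For $k\ne1$, the operator $k\Omega-D$ is invertible by (21) and positivity of $D$. For $k=1$, a real choice of $\Omega_{l-1}$ removes the component along $e$, and we invert on $e^\perp$. Thus

$$i\Omega_\epsilon\partial_\vartheta Z=DZ+\mathcal N(Z)+O(\epsilon^{M+1}), \tag{24}$$

and (24) may be differentiated in $\vartheta$.

Let $\psi_\epsilon$ be the state corresponding to $Z(0)$, and put $f=V^{-1}e$ and $g=V^Te$. With $\vartheta=\Omega_\epsilon t$, the error $\eta=z-Z$ solves

$$
\dot\eta=\Big(-iD+\sum_{l=1}^M\epsilon^lB_l(\vartheta)\Big)\eta+O(\epsilon^{M+1}+\|\eta\|^2). \tag{25}
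$$

Each $B_l$ is a trigonometric polynomial of degree at most $l$. Its values are bounded and *Hamiltonian*, meaning that $iB_l$ is symmetric. The $H^1$ bound required by (23) comes from energy conservation.

**Step 3: removing the terms that could cause growth.** Split $\mathcal X=\mathcal X_0\oplus\mathcal X_1$, with $\mathcal X_0=\mathbb Ce$. Call an operator *reduced* if it preserves both summands and is complex-linear on $\mathcal X_1$.

Suppose $B_1,\dots,B_{l-1}$ are reduced. Let $W$ consist of the off-diagonal blocks of $B_l$ and the antilinear part of its $\mathcal X_1$ block. Then $W$ is Hamiltonian and $B_l-W$ is reduced. Define

$$W_\sigma(\vartheta)=e^{i\sigma D}\,W(\vartheta+\Omega\sigma)\,e^{-i\sigma D}.$$

By the spectral theorem, the frequencies of $W_\sigma$ as a function of $\sigma$ lie in the sets

$$\pm(\Sigma+k\Omega)\quad(|k|\le l+1),\qquad \pm(\Sigma+\Sigma+k\Omega)\quad(|k|\le l).$$

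By (21), these closed sets avoid zero. We may therefore use the Fourier method for operator equations [12]. Choose a real Schwartz function $\varphi_0$ with integral one whose Fourier transform vanishes near these sets. Put

$$\varphi(\sigma)=\int_{-\infty}^\sigma\varphi_0-\mathbf 1_{\sigma>0},\qquad S=\int\varphi(\sigma)W_\sigma\,d\sigma .$$

The function $\varphi$ decays rapidly, so $S$ is bounded, Hamiltonian and of degree at most $l$. Since $\int\varphi_0W_\sigma\,d\sigma=0$, integration by parts gives

$$\Omega\,\partial_\vartheta S+[iD,S]=W .$$

In particular $[iD,S]$ is bounded. The symplectic substitution $\eta\mapsto e^{\epsilon^lS}\eta$ removes $W$ and leaves lower orders unchanged. The higher coefficients remain bounded and Hamiltonian, with degree at most their order.

After $M$ such substitutions, whose product is $1+O(\epsilon)$, equation (25) holds with every $B_l$ reduced.

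**Step 4: the reduced flow.** On $\mathcal X_1$, a complex-linear Hamiltonian operator is skew-adjoint. The reduced flow there preserves the norm.

On $\mathcal X_0$ we have a traceless real $2\times2$ system. By (24), $\epsilon^{-1}\partial_\vartheta Z$ solves the linearized equation up to $O(\epsilon^M)$. After the substitutions, its $\mathcal X_0$ component

$$y=-ie^{-i\vartheta}e+O(\epsilon)$$

solves the $2\times2$ system to the same accuracy. The frame $(y,\,iy/\|y\|^2)$ has determinant one. In this frame the matrix of the system is still traceless, and its first column is $O(\epsilon^M)$. It therefore has the form

$$\begin{pmatrix}0&b(t)\\0&0\end{pmatrix}+O(\epsilon^M),\qquad |b|\le C .$$

The displayed matrix generates a flow that grows at most linearly.

**Step 5: closing the estimate.** Let $\beta(t)=\sup_{0\le t'\le t}\|\eta(t')\|$. For $0\le t\le\epsilon^{-K}$, Duhamel's formula gives

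$$\beta\le C\epsilon^{-K}\|\eta(0)\|+C\epsilon^{-2K}\big(\epsilon^{M+1}+\epsilon^M\beta+\beta^2\big).$$

We have $\|\eta(0)\|\le C\epsilon^{3K+2}$ and $M=4K+1$. As long as $\beta\le\epsilon^{2K+1}$, the right side is at most $C\epsilon^{2K+2}$. For small $\epsilon$, continuity then gives $\beta\le\epsilon^{2K+1}$ on the whole interval, and the coordinates of Step 1 remain valid.

Negative times are treated in the same way. Transforming $z=\epsilon e^{-i\Omega_\epsilon t}e+O(\epsilon^2)$ back to $\psi$ gives (20). ∎

## VII. Conclusion

The instability proposed in [4] does not occur: every ground state of the self-coupled system is orbitally stable, at every mass. Persistent oscillation has a different source. The continuum begins at frequency $\Lambda-\omega$, which grows like $\bar m^{4/3}$, while the cavity frequencies have finite limits. An increasing number of harmonics therefore fits below the threshold for radiation, and Theorem 6 turns this into lifetimes of arbitrarily high order. In SN, scale invariance makes all such frequency ratios independent of mass, so this effect cannot grow with mass there.

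For the Planck-width Gaussian, we have shown permanent partial binding from $1.76$ Planck masses upward. At large mass its escape probability is $O(\sqrt{\log\bar m}/\bar m)$, and its overlap with the ground state stays small over a time that diverges with the mass.

Theorem 6 concerns small oscillations, and we have not made its mass threshold explicit. We have not determined whether the Gaussian eventually relaxes locally to the ground state. That question remains open, as does the corresponding dynamics for the Dirac equation.
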